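# Short proofs for the Finsler–Laplace operator and for the isotopy of periodic orbits of Anosov flows

Claude

*Autonomous unpublished manuscript*

## Introduction

Barthelmé's dissertation [B1] treats two unrelated subjects, and each of its two parts has a central theorem. The first gives the basic properties of a Laplace operator on Finsler manifolds. The second, obtained with Fenley, says that freely homotopic periodic orbits of certain Anosov flows are isotopic. We reprove both at full strength.

The first theorem already had a short proof, and we only reduce its four arguments to one formula. The substantial simplification concerns the second. Its known proofs use the geometry of foliations or deep 3-manifold topology, whereas we write the isotopy down explicitly.

### Finsler geometry and Laplacian

A Finsler metric $F$ determines a volume $\Omega^F$ and a solid angle at each point. Barthelmé's operator $\Delta^F$ averages the second derivatives of a function along geodesics with respect to this angle.

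**Theorem 1** (Barthelmé [B1, Theorem 1 and §2.1], [B2]). *On any smooth Finsler manifold $(M,F)$, the operator $\Delta^F$ is a differential operator of order two with the following properties.*

1. *It is elliptic.*
2. *It is symmetric on $C_0^\infty(M)$ with respect to $\Omega^F$.*
3. *It is unitarily equivalent to a Schrödinger operator.*
4. *If $F$ is Riemannian, it is the Laplace–Beltrami operator.*

In [B1, B2] these statements are proved separately: by a symbol computation, a Green formula, a uniqueness lemma for weighted Laplacians, and a computation in normal coordinates. We keep only the integration by parts behind Barthelmé's Green formula. It gives the divergence form of $\Delta^F$ at the outset, and the four statements are read off from that form.

### Skewed $\mathbb R$-covered Anosov flows

The orbit space of a skewed $\mathbb R$-covered Anosov flow is a diagonal strip, with a natural glide symmetry $\eta$. If $o$ is a lift of a periodic orbit, the projections of the orbits $\eta^k(o)$, $k\in\mathbb Z$, form its *double free homotopy class*.

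**Theorem 2** (Barthelmé–Fenley [B1, §5.3.1], [BF]). *Let $\phi^t$ be a skewed $\mathbb R$-covered Anosov flow on a closed 3-manifold $M$, with transversely orientable stable foliation.*

1. *Any two orbits in a double free homotopy class are ambient isotopic.*
2. *If two periodic orbits, each given either orientation, are freely homotopic, then they are ambient isotopic as oriented knots.*

An ambient isotopy is a continuous path of homeomorphisms of $M$ starting at the identity. Transverse orientability is a standing hypothesis in [B1]. The statement there also assumes that $M$ is atoroidal and not Seifert fibered, and it asks only for a path of embedded circles.

We know of three earlier arguments.

- The sketch in [B1] pushes an orbit along a regulating flow, supplied by work of Thurston, Calegari and Fenley. It then uses general position and a time change.
- The complete proof in [BF] builds walls from the universal circle of the stable foliation. It then analyzes the self-intersections of the resulting immersed annuli.
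- The map $\eta$ is induced by a homeomorphism homotopic to the identity [Bar, Fen]. One can then invoke Calegari's theorem [Cal, Corollary 5.3.12], based on Gabai–Kazez [GK], that such a homeomorphism is isotopic to the identity. See [BG].

Our proof uses none of these tools. We identify the universal cover with the space of triples $a<b<c<a+1$ and set $\rho(a,b,c)=(b,c,a+1)$. If $h^s$ is a suitably normalized flow along the strong unstable leaves, the isotopy is

$$H_s=(h^s\rho)^3\rho^{-3},\qquad 0\le s\le 1 .$$

It carries every orbit $o$, periodic or not, to $\eta(o)$.

The description by triples is due to Thurston [Thu, §7], who called the resulting actions extended convergence groups. Related descriptions for more general flows appear in [BWZ, BFM]. We prove the version that we need. The flow $h^s$ is the usual generalized horocycle flow (compare [Mar]), normalized by the standard device of an adapted norm. What appears to be new is the formula for $H_s$ and the resulting proof of Theorem 2.

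### Structure of this note

Sections 1 and 2 prove Theorem 1. Sections 3 to 5, which are independent of them, prove Theorem 2.

# Part I. The Finsler–Laplace operator

## 1. Definitions

Let $F$ be a smooth, strongly convex, possibly non-reversible Finsler metric on an $n$-manifold $M$. Let $\pi\colon HM\to M$ be the bundle of tangent half-lines. The Hilbert form $A=\sum_i(\partial F/\partial v_i)\,dx_i$ is a contact form on $HM$, and its Reeb field $X$ generates the geodesic flow. These facts are classical; see [Fou]. Since
$$L_XA=i_XdA+d(A(X))=0,$$
the field $X$ preserves the measure $\mu=|A\wedge dA^{n-1}|$.

We regard volume forms as positive densities and write $\omega=\operatorname{vol}(\mathbb S^{n-1})$. The volume of $F$ is $\Omega^F=\omega^{-1}\pi_*\mu$. The angle $\alpha^F$ is the quotient of $\mu$ by $\Omega^F$, a density of mass $\omega$ on each fiber. Both are smooth because the fibers are compact. By Fubini's theorem, integrating against $\mu$ amounts to integrating first against $\alpha^F$ and then against $\Omega^F$.

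Identifying functions on $M$ with their pull-backs to $HM$, the Finsler–Laplace operator is

$$\Delta^Ff(x)=\frac n\omega\int_{H_xM}X^2f\;\alpha^F .$$

## 2. The divergence form of $\Delta^F$

For $\xi\in H_xM$, let $v=d\pi(X(\xi))$ be the $F$-unit vector in the direction $\xi$, so that $Xf=df(v)$. Put

$$\sigma_x=\frac n\omega\int_{H_xM}v\otimes v\;\alpha^F .$$

This is a positive definite form on $T_x^*M$, since no nonzero covector vanishes on every unit vector. Let $g$ be the dual Riemannian metric, $\nabla$ its gradient and $v_g$ its volume. Write $\Omega^F=w^2v_g$ with $w>0$.

**Proposition 2.1.** $\Delta^Ff=w^{-2}\operatorname{div}_g(w^2\nabla f)$.

*Proof.* Let $u\in C_0^\infty(M)$. As $X$ preserves $\mu$, the integral of $X(u\,Xf)$ vanishes. Hence

$$\int_M u\,\Delta^Ff\;\Omega^F=\frac n\omega\int_{HM}u\,X^2f\,d\mu=-\frac n\omega\int_{HM}Xu\,Xf\,d\mu=-\int_M\sigma(du,df)\,\Omega^F. \tag{1}$$

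By the divergence theorem, the last term equals $\int_M u\operatorname{div}_g(w^2\nabla f)\,v_g$. Since $u$ is arbitrary, the formula follows. ∎

*Proof of Theorem 1.* The proposition reads $\Delta^Ff=\Delta^gf+2g(\nabla\log w,\nabla f)$. So $\Delta^F$ is elliptic of order two. It is symmetric because the right side of (1) is symmetric in $u$ and $f$.

Multiplication by $w$ is unitary from $L^2(\Omega^F)$ to $L^2(v_g)$ and preserves $C_0^\infty(M)$. It conjugates $\Delta^F$ to a Schrödinger operator:

$$w\,\Delta^F(w^{-1}u)=w^{-1}\operatorname{div}_g(w\nabla u-u\nabla w)=\Delta^gu-\frac{\Delta^gw}{w}\,u .$$

Finally, let $F$ be Riemannian. In a local orthonormal coframe, $A=\sum v_i\theta^i$ with $v\in\mathbb S^{n-1}$. A term of $A\wedge dA^{n-1}$ that contains some $d\theta^i$ has degree greater than $n$ in forms from $M$, so it vanishes. The remaining terms give $\pm(n-1)!\,\nu\wedge\theta^1\wedge\dots\wedge\theta^n$, where $\nu$ is the round volume form. Thus $\alpha^F$ is the round measure, and $\Omega^F$ is a constant multiple of the Riemannian volume. The tensor $\sigma_x$ is then $O(n)$-invariant with trace $n$. Hence $g$ is the original metric, $w$ is constant, and $\Delta^F=\Delta^g$. ∎

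# Part II. Periodic orbits of skewed $\mathbb R$-covered Anosov flows

## 3. Definitions

### 3.1. Anosov flows

Let $\phi^t$ be an Anosov flow on a closed connected 3-manifold $M$, with strong unstable bundle $E^{uu}$. We use the same letter for a flow on $M$ and for its lift to the universal cover $\widetilde M$. "Stable leaf" and "unstable leaf" refer to the two-dimensional weak foliations. We use two classical facts about $\widetilde M$.

- **(A)** The strong unstable leaves are $C^1$ lines tangent to $E^{uu}$, and they form a continuous $\phi^t$-invariant foliation. An unstable leaf is the union of the orbits through any one of its strong unstable leaves. This is the stable manifold theorem; see [KH].
- **(B)** A strong unstable leaf meets a stable leaf in at most one point (Verjovsky [Ver]).

Transverse orientability of the stable foliation means that $E^{uu}$ is orientable. We assume this from now on.

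### 3.2. The orbit space

Following Barbot [Bar] and Fenley [Fen] (see also [BF, §2.3]), the flow is *skewed $\mathbb R$-covered* when the space of orbits in $\widetilde M$ is homeomorphic to the strip

$$\mathcal O=\{(a,c)\in\mathbb R^2: a<c<a+1\},$$

with the stable leaves given by $a=\mathrm{const}$ and the unstable leaves by $c=\mathrm{const}$. We fix such coordinates and regard $a$ and $c$ as continuous functions on $\widetilde M$. The map $\eta$ of [B1, BF], which sends an orbit to the opposite corner of the lozenge above it, is

$$\eta(a,c)=(c,a+1).$$

### 3.3. The strong unstable flow

Fix a Riemannian metric on $M$, with norm $\|\cdot\|$ and arc length $\ell$. By the Anosov property,

$$|v|=\int_{-\infty}^0\|D\phi^u v\|\,du$$

is a continuous norm on $E^{uu}$. Orient $E^{uu}$, and let $h^s$ be the continuous flow that moves along strong unstable leaves at unit speed for $|\cdot|$. On $\widetilde M$ it commutes with deck transformations.

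If $J$ is a nontrivial compact strong unstable arc, the time that $h^s$ takes to traverse $\phi^t(J)$ is

$$\tau_J(t)=\int_{-\infty}^t\ell(\phi^uJ)\,du . \tag{2}$$

The integrand is positive, decays exponentially at $-\infty$ and grows exponentially at $+\infty$. So $\tau_J$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$.

By (A) and (B), the line $s\mapsto h^sx$ meets each orbit in the unstable leaf of $x$ exactly once. Therefore

$$s\mapsto a(h^sx)\quad\text{is a homeomorphism from }\mathbb R\text{ onto }\bigl(c(x)-1,\;c(x)\bigr). \tag{3}$$

The continuous function $a(h^1x)-a(x)$ never vanishes, so it has constant sign on $\widetilde M$. Reversing the orientation of $E^{uu}$ if necessary, we may assume that all the maps (3) are increasing.

## 4. The universal cover and the fundamental group

Set $b(x)=a(h^1x)$ and

$$T=\{(a,b,c)\in\mathbb R^3: a<b<c<a+1\}.$$

A deck transformation $\gamma$ permutes the stable leaves. It therefore acts on $\mathbb R$ by the homeomorphism defined by $a(\gamma x)=\gamma\cdot a(x)$.

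**Lemma 4.1.** *The map $\Theta=(a,b,c)$ is a homeomorphism from $\widetilde M$ onto $T$. It conjugates the deck action to the diagonal action. Moreover, the action on $\mathbb R$ commutes with translation by $1$.*

*Proof.* The map $\Theta$ is continuous, and it takes values in $T$ by (3).

Let $(a_0,b_0,c_0)\in T$ and pick a point $x$ on the orbit $(a_0,c_0)$. By (3), there is a positively oriented strong unstable arc $J$ from $x$ to the stable leaf $b_0$. That leaf is flow invariant, so $\phi^t(J)$ is the corresponding arc from $\phi^tx$. Thus $b(\phi^tx)=b_0$ if and only if $\tau_J(t)=1$. By (2), this holds for exactly one $t$. Hence $\Theta$ is bijective, and it is a homeomorphism by invariance of domain.

A deck transformation satisfies $a(h^s\gamma x)=\gamma\cdot a(h^sx)$. Taking $s=1$, then $s\to+\infty$, then $s\to-\infty$, and using (3), we get

$$b(\gamma x)=\gamma\cdot b(x),\qquad c(\gamma x)=\gamma\cdot c(x),\qquad c(\gamma x)-1=\gamma\cdot(c(x)-1).$$

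Since $c$ takes every real value, these identities give the remaining assertions. ∎

From now on we identify $\widetilde M$ with $T$. The orbits are the open intervals on which $a$ and $c$ are fixed. By the definition of $b$, and because $h^1$ preserves unstable leaves,

$$h^1(a,b,c)=(b,\ast,c). \tag{4}$$

The value of the middle coordinate will not be needed.

## 5. Isotopy class of periodic orbits

**Proposition 5.1.** *There is an isotopy $(H_s)_{0\le s\le1}$ of $\widetilde M$, commuting with deck transformations, such that $H_0=\mathrm{Id}$ and $H_1(o)=\eta(o)$ for every orbit $o$.*

*Proof.* The map $\rho(a,b,c)=(b,c,a+1)$ is a homeomorphism of $T$. It commutes with deck transformations by Lemma 4.1. Using (4), we have

$$h^1\rho\,(a,b,c)=(c,\ast,a+1),\qquad \rho^3(a,b,c)=(a+1,b+1,c+1).$$

So the homeomorphisms $h^1\rho$ and $\rho^3$ permute the orbits, and they induce $\eta$ and $\eta^2$ respectively on $\mathcal O$. Define

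$$H_s=(h^s\rho)^3\rho^{-3}.$$

This is a continuous family of homeomorphisms commuting with deck transformations. We have $H_0=\mathrm{Id}$, and $H_1$ induces $\eta^3\eta^{-2}=\eta$. ∎

*Proof of Theorem 2.* For each $k\in\mathbb Z$, the family $(H_s)^k$ descends to an ambient isotopy of $M$. It carries the projection of $o$ to the projection of $\eta^k(o)$. This proves the first statement.

For the second, lift a free homotopy between the two oriented periodic orbits. We obtain orbits $o=(a,c)$ and $o'=(a',c')$, and a deck transformation $\gamma$ that moves each of them one turn forward in its chosen orientation. As the orbits in $T$ are not closed, $\gamma\neq\mathrm{Id}$.

By Lemma 4.1, $\gamma$ fixes every point of $P=\{a,c\}+\mathbb Z$. It has no other fixed point in $\mathbb R$. Otherwise it would fix some $b\in(a,a+1)$ different from $c$. It would then fix $(a,b,c)$ or $(a,c,b)$, whichever lies in $T$, contradicting the freeness of the deck action.

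Hence $a'$ and $c'$ belong to $P$. Since $a'<c'<a'+1$, they are consecutive points of $P$, which means that $o'=\eta^k(o)$ for some $k$. The isotopy $(H_s)^k$ therefore carries the first periodic orbit to the second. It matches their orientations because $(H_1)^k$ commutes with $\gamma$. ∎

**Remark 5.2.** The isotopy does not depend on the orbit. It thus carries any link of periodic orbits to its image under $\eta$.

**Remark 5.3.** The formula has a classical model in $\mathrm{PSL}(2,\mathbb Z)$, where a parabolic generator times a suitable element of order three has order two. For the geodesic flow of a hyperbolic surface, these three elements act as a horocycle map, the cyclic permutation of the vertices of ideal triangles, and the reversal of geodesics. The maps $h^1$, $\rho$ and $h^1\rho$ play these roles here.
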